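# Sharp exponents in the Steklov problem for Muckenhoupt and bounded weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi_n$ be the orthonormal polynomials of a weight $w$ on the unit circle. Alexis, Aptekarev and Denisov proved that they are bounded in $L^p(w)$ for $p<p_{\rm cr}(t)$ when $[w]_{A_2}\le t$, where $p_{\rm cr}(t)>2$. We prove that $p_{\rm cr}(t)-2\asymp (t-1)^{-1/2}$ for all $t>1$. We extend their theorem to $A_\infty$, and we characterize the doubling measures for which it holds. For weights with $1\le w\le T$ we find the critical exponent exactly, and show that the largest possible value of $\|\varphi_n\|_\infty$ is comparable to an explicit power of $n$.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on $\mathbb T$. Let $d\mu=w\,dm+d\mu_s$ be a finite positive measure with infinite support and orthonormal polynomials $\varphi_n$. One form of Steklov's problem asks for which $p>2$
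$$\sup_n\|\varphi_n\|_{L^p(\mu)}<\infty. \tag{$S_p$}$$
This property does not change when $\mu$ is multiplied by a constant.

Write $\langle\cdot\rangle_I$ for the average over an arc $I$. Put $P_z(\xi)=(1-|z|^2)/|\xi-z|^2$, and let $P[\,\cdot\,]$ denote the Poisson integral. Define
$$[w]_{A_2}=\sup_I\langle w\rangle_I\langle w^{-1}\rangle_I,\qquad [w]_{A_\infty}=\sup_I\langle w\rangle_Ie^{-\langle\log w\rangle_I},\qquad [w]_{P}=\sup_{\mathbb D}P[w]\,e^{-P[\log w]}.$$
By Jensen's inequality, $[w]_{A_\infty}\le[w]_{A_2}$. Let $p_{\rm cr}(t)$ be the supremum of those $p$ for which $(S_p)$ holds for every weight with $[w]_{A_2}\le t$.

### Known results

Under Steklov's condition $w\ge c>0$, the maximal size of $\|\varphi_n\|_\infty$ is $\sqrt n$ (Aptekarev, Denisov and Tulyakov [ADT]).

For $1\le w\le T$ with $T>2$, Nazarov proved $(S_p)$ with $p=2+c/T$ (see [D]). Together with Denisov's examples [D], this gives
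$$c_T\,n^{1/2-CT^{-1/4}}\le\sup_{1\le w\le T}\|\varphi_n\|_\infty\le C_T\,n^{1/2-c/T}.$$
For $T$ near $1$, the growth exponent is known up to a constant factor [D]. Denisov and Rush [DR] obtained $L^p$ bounds with some $p>2$ when $w,w^{-1}\in{\rm BMO}$. Aptekarev and Denisov [AD] studied Muckenhoupt weights with characteristic near $1$.

The most general result is due to Alexis, Aptekarev and Denisov [AAD]. They proved that $p_{\rm cr}(t)>2$, that $p_{\rm cr}(t)\to\infty$ as $t\to1$, and that $p_{\rm cr}(t)\to2$ as $t\to\infty$. They state no explicit lower bound. Their upper bounds are $p_{\rm cr}(t)\le C(t-1)^{-1/2}$ for $t\le2$ and $p_{\rm cr}(t)\le2+Ct^{-1/6}$ for $t>2$. Alexis [A] adapted the theorem to Krein systems. A recent overview is in [BN, §1.2].

### New results

**Theorem 1.** There are absolute constants $c,C>0$ such that for every $t>1$
$$\frac{c}{\sqrt{t-1}}\le p_{\rm cr}(t)-2\le\frac{C}{\sqrt{t-1}}.$$

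For $t>1$ put
$$p_*(t)=\frac{\pi}{\arctan\sqrt{t-1}}>2 .$$

**Theorem 2.**

(a) Let $\mu$ be a doubling measure, possibly with a singular part. Then $(S_p)$ holds for some $p>2$ if and only if $w^{-\delta}\in L^1(m)$ for some $\delta>0$.

(b) Let $d\mu=w\,dm$ with $w\in A_\infty$, $\min([w]_{A_\infty},[w]_P)\le t$ and $w^{-\delta}\in L^1(m)$. Then $(S_p)$ holds whenever $p>2$ and
$$\frac p{p_*(t)}+\frac{p-2}{2\delta}<1 .$$
In particular, if $w^{-1}$ is bounded, it holds for all $p<p_*(t)$.

(c) For every $t>1$ there is a weight with $w,w^{-1}\in L^\infty$ and $[w]_P\le t$ for which $(S_p)$ fails for all $p>p_*(t)$.

Every $A_\infty$ weight belongs to some $A_q$ [H], so it is doubling and has an integrable negative power. Thus (a) covers all of $A_\infty$.

For $T>1$, let $\beta(T)$ be the unique solution in $(0,\frac12)$ of
$$\pi\beta+\cot\pi\beta=\frac\pi2\cdot\frac{T+1}{T-1}.$$

**Theorem 3.** Let $T>1$ and $\beta=\beta(T)$.

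(a) For all $n\ge1$,
$$c_T\,n^{\beta}\le\sup_{1\le w\le T}\|\varphi_n\|_\infty\le C_T\,n^{\beta}.$$

(b) If $1\le w\le T$, then $(S_p)$ holds for all $p<1/\beta$.

(c) There is a single weight $1\le w\le T$ with $\limsup_n\log\|\varphi_n\|_\infty/\log n=\beta$. For this weight $(S_p)$ fails for all $p>1/\beta$.

We have
$$\beta(T)\sim\frac{T-1}{\pi^2}\quad(T\to1),\qquad \frac12-\beta(T)\sim\Big(\frac3{\pi^2T}\Big)^{1/3}\quad(T\to\infty).$$
So for large $T$ neither of the earlier bounds has the right order. (The overview [BN] describes Nazarov's bound as sharp up to the constant, but the lower bound proved in [D] is the one displayed above.) We do not determine the best constants in Theorem 1, or whether $(S_p)$ holds at the critical exponents.

### Method

The proofs in [D, DR, AAD] invert an operator on $L^p$. We instead study
$$G_n(z)=\int\frac{\xi+z}{\xi-z}\,|\varphi_n(\xi)|^2\,d\mu(\xi),$$
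the Carathéodory function that appears in Khrushchev's work [K]. We show that $|\arg G_n(z)|\le\arcsin|\alpha_n(z)|$, where $\alpha_n(z)$ is a Verblunsky coefficient based at the point $z$. Higher integrability then follows from the classical Kolmogorov–Smirnov argument for functions with values in a sector.

For $A_\infty$ weights we bound $\alpha_n(z)$ using the entropy function of Bessonov and Denisov [BD]. For bounded weights we solve an extremal problem for $\alpha_n(z)$. The matching examples come from the Hilbert matrix.

**Notation.** $\Pi_n$ is the space of polynomials of degree at most $n$. For $Q\in\Pi_n$, put $Q^*(\xi)=\xi^n\overline{Q(\xi)}$ on $\mathbb T$. Inner products and unlabelled norms are those of $L^2(\mu)$. Let
$$K_n(\xi,z)=\sum_{j\le n}\varphi_j(\xi)\overline{\varphi_j(z)},\qquad \lambda_n(z)=\frac1{K_n(z,z)}=\min\{\|Q\|^2:Q\in\Pi_n,\ Q(z)=1\}.$$
We use the following standard facts [Si]: $\varphi_n^*\perp\xi\Pi_{n-1}$; $K_n(\cdot,0)=K_n(0,0)^{1/2}\varphi_n^*$; and the Christoffel–Darboux bound $|K_{n-1}(\eta,\xi)|\le2|\varphi_n(\eta)\varphi_n(\xi)|/|\eta-\xi|$ for $\eta,\xi\in\mathbb T$.

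## 2. The sector estimate

Fix $n\ge1$ and $z\in\mathbb D$. Define
$$q=\frac{K_n(\cdot,z)}{K_n(z,z)^{1/2}},\qquad b(\xi)=\frac{\xi-z}{1-\bar z\xi},\qquad \alpha=\alpha_n(z)=\langle bq^*,q\rangle .$$
At $z=0$, $|\alpha|$ is the modulus of the $n$th Verblunsky coefficient. Consider the spaces
$$Y=(\xi-z)\Pi_{n-1}\subset\Pi_n\subset V=(1-\bar z\xi)^{-1}\Pi_{n+1}.$$

The unit vector $q$ is orthogonal to $Y$. So is the unit vector $bq^*$, because for $R\in\Pi_{n-1}$
$$\langle(\xi-z)R,bq^*\rangle=\langle(1-\bar z\xi)R,q^*\rangle=\langle q,((1-\bar z\xi)R)^*\rangle$$
and $((1-\bar z\xi)R)^*\in Y$. The two vectors are linearly independent, since $q(z)=\lambda_n(z)^{-1/2}$ and $b(z)=0$. Hence $|\alpha|<1$, and $q,bq^*$ form a basis of $V\ominus Y$.

The function $q-\bar\alpha bq^*$ is orthogonal to $Y+\mathbb C\,bq^*=\{u\in V:u(z)=0\}$. Its squared norm is $1-|\alpha|^2$. So a multiple of it is the minimizer in
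$$\Lambda_n(z):=\min\{\|u\|^2:u\in V,\ u(z)=1\}=(1-|\alpha_n(z)|^2)\,\lambda_n(z). \tag{1}$$

**Lemma 4.** $|\arg G_n(z)|\le\arcsin|\alpha_n(z)|$.

*Proof.* Put $v=\varphi_n^*/(1-\bar z\xi)\in V$. On $\mathbb T$ we have $\bar v=\overline{\varphi_n^*}\,\xi/(\xi-z)$. Therefore $v\perp Y$, and
$$\frac{G_n(z)+1}2=\langle\varphi_n^*,v\rangle,\qquad \operatorname{Re}G_n(z)=(1-|z|^2)\|v\|^2 .$$
Write $v=xq+y\,bq^*$. Evaluating at $z$ gives $\varphi_n^*(z)=(1-|z|^2)x\,q(z)$, so $\varphi_n^*-(1-|z|^2)xq\in Y$. Hence
$$\frac{G_n(z)+1}2=(1-|z|^2)(|x|^2+x\bar y\bar\alpha),$$
$$\operatorname{Re}G_n(z)=(1-|z|^2)\big(|x|^2+|y|^2+2\operatorname{Re}x\bar y\bar\alpha\big).$$
Taking the imaginary part from the first formula, we obtain
$$G_n(z)=(1-|z|^2)\big(|x|^2+|y|^2+2x\bar y\bar\alpha\big).$$
The lemma follows from $|2x\bar y\bar\alpha|\le|\alpha|(|x|^2+|y|^2)$. ∎

## 3. Doubling measures

Let $d$ be arc distance and $I(\xi,h)=\{\eta:d(\xi,\eta)\le h\}$. In this section $\mu$ is doubling, that is, $\mu(I(\xi,2h))\le C_\mu\,\mu(I(\xi,h))$. Put
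$$w_h(\xi)=\frac{\mu(I(\xi,h))}{m(I(\xi,h))}.$$
Iterating the doubling condition gives $s>0$ with
$$w_h(\eta)\le C(1+d(\xi,\eta)/h)^s\,w_h(\xi). \tag{2}$$
Suppose $F>0$ satisfies $F(\eta)\asymp F(\xi)$ whenever $d(\xi,\eta)\le1/n$. Then Fubini's theorem gives
$$\int F\,d\mu\asymp\int\langle F\rangle_{I(\xi,1/n)}\,d\mu(\xi)=\int F\,w_{1/n}\,dm. \tag{3}$$

Fix an integer $M$ with $2M>s+2$, and let $D_k(\zeta)=k^{-1}\sum_{j=0}^{k-1}\zeta^j$. On $\mathbb T$ we have $|D_k(\eta)|\lesssim(1+k\,d(\eta,1))^{-1}$.

The next lemma is of the type proved by Mastroianni and Totik [MT]. In it and in Proposition 6, $L\ge1$ is fixed and $n$ is large. The constants in the lemma, and the threshold for $n$, depend only on $L$ and $C_\mu$.

**Lemma 5.** Let $\xi\in\mathbb T$, $z=(1-L/n)\xi$ and $\zeta\in\{z,\xi\}$. Then

(a) $\lambda_n(\zeta)\lesssim w_{1/n}(\xi)/n$;

(b) $|Q(\zeta)|^2\,w_{1/n}(\xi)\lesssim P[|Q|^2\mu](z)$ for all $Q\in\Pi_{n+1}$.

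*Proof.* Rotate so that $\xi=1$. Then $D_k(\zeta)\gtrsim1$ for $k\le n$.

(a) Use the test polynomial $D_k^M$ with $k=\lfloor n/M\rfloor$. By (2) and (3),
$$\int(1+n\,d(\eta,1))^{-2M}d\mu(\eta)\lesssim w_{1/n}(1)/n .$$

(b) Let $R=QD_n^M$, and let $|R|$ attain its maximum $S$ over $\mathbb T$ at $\eta_0$. Then $|Q(\zeta)|\lesssim S$. By Bernstein's inequality, $|R|\ge S/2$ on an arc $J=I(\eta_0,c/n)$.

Put $\Delta=1+n\,d(\eta_0,1)$. On $J$ we have $|Q|\gtrsim S\Delta^M$ and $P_z\gtrsim n\Delta^{-2}$. By doubling and (2), $n\mu(J)\gtrsim\Delta^{-s}w_{1/n}(1)$. Therefore
$$P[|Q|^2\mu](z)\gtrsim S^2\Delta^{2M-2-s}w_{1/n}(1)\ge S^2w_{1/n}(1).\qquad∎$$

**Proposition 6.** Let $p_0>2$. Suppose that $|\alpha_n(z)|\le\sin(\pi/p_0)$ on the circle $|z|=1-L/n$ for all large $n$, and that $w^{-\delta}\in L^1(m)$. Then $(S_p)$ holds for all $p>2$ with $\frac p{p_0}+\frac{p-2}{2\delta}<1$.

*Proof.* Put $\rho=1-L/n$, and define $a$ by $\frac p{2a}+\frac{p-2}{2\delta}=1$. Then $a<p_0/2$, so $\cos(a\pi/p_0)>0$. By Lemma 4 and the mean value property,
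$$\cos\frac{a\pi}{p_0}\int|G_n(\rho\xi)|^a\,dm\le\int\operatorname{Re}\big(G_n(\rho\xi)^a\big)\,dm=G_n(0)^a=1 .$$

Lemma 5(b) gives $|\varphi_n(\xi)|^2\lesssim\operatorname{Re}G_n(\rho\xi)/w_{1/n}(\xi)$. By Harnack's inequality and (2), the right side changes by a bounded factor on arcs of length $1/n$. So (3) and Hölder's inequality give
$$\int|\varphi_n|^pd\mu\lesssim\int|G_n(\rho\xi)|^{p/2}\,w_{1/n}^{1-p/2}\,dm\lesssim\Big(\int w_{1/n}^{-\delta}\,dm\Big)^{(p-2)/(2\delta)} .$$
Finally, $\int w_{1/n}^{-\delta}\,dm\le\int w^{-\delta}\,dm$ by Jensen's inequality. ∎

**Proof of Theorem 2(a).** Let $z=(1-1/n)\xi$. Suppose $u=Q/(1-\bar z\,\cdot)\in V$ and $u(z)=1$. Then $Q(z)=1-|z|^2$, and Lemma 5 gives
$$\|u\|^2=\frac{P[|Q|^2\mu](z)}{1-|z|^2}\gtrsim\frac{w_{1/n}(\xi)}n\gtrsim\lambda_n(z).$$
By (1), $|\alpha_n(z)|$ stays away from $1$, uniformly in $\xi$ and large $n$. If $w^{-\delta}\in L^1$, Proposition 6 therefore gives $(S_p)$ for $p$ close to $2$.

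Conversely, assume $(S_p)$ with $p>2$. By Minkowski's inequality, $K_n(\xi,\xi)/(n+1)$ is bounded in $L^{p/2}(\mu)$. By Lemma 5(a), so is $1/w_{1/n}$. By (3), the integrals $\int w_{1/n}^{1-p/2}dm$ are bounded. Since $w_{1/n}\to w$ almost everywhere, Fatou's lemma gives $w^{1-p/2}\in L^1(m)$. ∎

## 4. $A_\infty$ weights

**Lemma 7.** Let $d\mu=w\,dm$ with $\log w\in L^1$. Let $u$ be a strictly positive trigonometric polynomial of degree at most $n/2$. Then
$$\frac1{1-|\alpha_n(z)|^2}\le\frac{P[uw](z)\,e^{-P[\log(uw)](z)}}{(1-|z|^{n/2})^2}.$$

*Proof.* Let $v\in V$ with $v(z)=1$. We have $P[\log|v|](z)\ge0$ and $P[\log P_z](z)=-\log(1-|z|^2)$. Jensen's inequality for the probability measure $P_z\,dm$ gives
$$\|v\|^2=\int\frac{|v|^2w}{P_z}\,P_z\,dm\ge(1-|z|^2)\,e^{P[\log w](z)} .$$
This bounds $\Lambda_n(z)$ from below.

Let $l=\lfloor n/2\rfloor$. By the Fejér–Riesz theorem, $u=|Q|^2$ with $Q\in\Pi_l$ zero-free in $\overline{\mathbb D}$. Thus $|Q(z)|^2=e^{P[\log u](z)}$. The test polynomial $Q(\xi)\frac{1-(\bar z\xi)^{l+1}}{1-\bar z\xi}$ gives
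$$\lambda_n(z)\le\frac{(1-|z|^2)\,P[uw](z)}{(1-|z|^{l+1})^2\,e^{P[\log u](z)}} .$$
Now apply (1). ∎

**Proof of Theorem 2(b).** We claim that for $L$ large, $n\ge n_0(L)$ and $|z|=1-L/n$,
$$(1-|\alpha_n(z)|^2)^{-1}\le t\,\big(1+O(L^{-1/2})\big). \tag{4}$$
In this proof the implied constants do not depend on $L$, $n$ or $z$. Since $\cos^2(\pi/p_*(t))=1/t$, the claim lets us apply Proposition 6 with any $p_0<p_*(t)$, which proves the theorem.

If $[w]_P\le t$, then (4) follows from Lemma 7 with $u=1$.

Suppose $[w]_{A_\infty}\le t$. Put $h=\sqrt L/n$, $I_\eta=I(\eta,h)$ and $g(\xi)=\langle1/w_h\rangle_{I_\xi}$. Since $|\partial_\theta\log P_z(e^{i\theta})|\le2/(1-|z|)$, we have
$$P_z=\big(1+O(L^{-1/2})\big)P_z(\eta)\quad\text{on }I_\eta.$$
By Fubini's theorem,
$$P[gw](z)=\int\frac{\langle P_zw\rangle_{I_\eta}}{\langle w\rangle_{I_\eta}}\,dm(\eta)=1+O(L^{-1/2}). \tag{5}$$

Let $\ell_\eta=\log(w_h(\eta)/w)$. Then $\langle\ell_\eta\rangle_{I_\eta}\le\log t$. The negative part of $\ell_\eta$ is at most $w/w_h(\eta)$, so $\langle|\ell_\eta|\rangle_{I_\eta}\le\log t+2$. By Jensen's inequality, $-\log g(\xi)\le\langle\log w_h\rangle_{I_\xi}$. Hence
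$$-P[\log(gw)](z)\le\int\langle P_z\,\ell_\eta\rangle_{I_\eta}\,dm(\eta)\le\log t+O(L^{-1/2}). \tag{6}$$

It remains to replace $g$ by a trigonometric polynomial. By (2), $g\asymp1/w_h$ and $|\partial_\theta g|\lesssim g/h$. Writing $d=d(\xi,\eta)$, we get
$$|g(\eta)-g(\xi)|\lesssim\frac dh\Big(1+\frac dh\Big)^sg(\xi)\le L^{-1/2}(1+nd)^{s+1}g(\xi).$$
Let $k=\lfloor n/(2M)\rfloor$ and $J=|D_k|^{2M}/\int|D_k|^{2M}dm$. This kernel has degree at most $n/2$, and $J(\eta)\lesssim n(1+n\,d(\eta,1))^{-2M}$. Since $2M>s+2$, the convolution $u=J*g$ satisfies $u=(1+O(L^{-1/2}))\,g$ uniformly. Lemma 7, (5) and (6) now give (4). ∎

## 5. Bounded weights: an extremal problem

Put $r(T)=\sin\pi\beta(T)$ and $\gamma=\frac\pi2-\pi\beta(T)$. Then $r(T)=\cos\gamma$ and $\tan\gamma-\gamma=\pi/(T-1)$. If $1\le W\le T$, then
$$\int_{-\pi}^{\pi}(\cos\theta-\cos\gamma)W\,d\theta\le-2\pi\cos\gamma+2(T-1)(\sin\gamma-\gamma\cos\gamma)=0 .$$
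By rotation,
$$\Big|\int\zeta\,W(\zeta)\,dm\Big|\le r(T)\int W\,dm, \tag{7}$$
with equality for $W_T=1+(T-1)\mathbf 1_{\{|\theta|<\gamma\}}$. This is a bound for the first Verblunsky coefficient. The next proposition shows that the same bound holds in every degree and at every base point.

**Proposition 8.** Let $z\in\mathbb D$, let $\kappa\in\Pi_n$ have no zeros on $\mathbb T$, and put $\omega=P_z/|\kappa|^2$. If $d\mu=w\,dm$ with $\omega\le w\le T\omega$, then $|\alpha_n(z)|\le r(T)$.

*Proof.* We use the notation of Section 2. Let $\mathcal T_n$ be the space of trigonometric polynomials of degree at most $n$.

*Step 1: two identities valid for any weight.* First, $q$ has no zeros in $\overline{\mathbb D}$. Indeed, let $q=(\xi-a)R$ and $\tau=\langle\xi R,R\rangle/\|R\|^2\in\mathbb D$. The relation $(\xi-z)R\perp q$ reads $1-z\bar\tau=\bar a(\tau-z)$, which forces $|a|>1$.

It follows that $B=bq^*/q$ is a nonconstant Blaschke product with $B(z)=0$. Also $q$ and $q^*$ are coprime, and $\deg q^*=n$. A dimension count gives $q^*\Pi_n+q\Pi_n=\Pi_{2n}$, that is, $\mathcal T_n=\bar q\,\Pi_n+q\,\overline{\Pi_n}$.

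For $R\in\Pi_n$, both $\int R\bar q\,w\,dm$ and $\int(R/q)P_z\,dm$ equal $R(z)/q(z)$. We obtain the Bernstein–Szegő formula based at $z$:
$$\int g\,w\,dm=\int g\,\frac{P_z}{|q|^2}\,dm,\qquad g\in\mathcal T_n. \tag{8}$$

For $j\ge1$ and $g\in\mathcal T_n$, the function $gB^j/|q|^2=\xi^ng\,bB^{j-1}/q^2$ extends analytically to $\overline{\mathbb D}$ and vanishes at $z$. So its integral against $P_z$ is zero. By conjugation the same holds for $j\le-1$. Hence the image under $B$ of the measure $gP_z|q|^{-2}dm$ is a multiple of $m$. For every bounded Borel function $W$, therefore,
$$\int g\,W(B)\frac{P_z}{|q|^2}\,dm=\int W\,dm\cdot\int g\,\frac{P_z}{|q|^2}\,dm,\qquad g\in\mathcal T_n. \tag{9}$$

*Step 2: the form of an extremal weight.* The set $\{w:\omega\le w\le T\omega\}$ is convex and weak-\* compact in $L^\infty$. The numbers $\lambda_n(z)$ and $\Lambda_n(z)$ are smooth functions of the Gram matrices of fixed bases of $\Pi_n$ and $V$. These matrices are positive definite, and depend linearly and weak-\* continuously on $w$. So some admissible $w$ minimizes $\Lambda_n(z)/\lambda_n(z)=1-|\alpha|^2$. It suffices to treat this $w$, and we may assume $\alpha\ne0$.

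The derivative of $\log\lambda_n(z)$ in a direction $v\in L^\infty$ is $\int|u|^2v\,dm$, where $u$ is the minimizer normalized to have norm one. The same is true for $\log\Lambda_n(z)$. The normalized minimizers are $q$ and $q(1-\bar\alpha B)/\sqrt{1-|\alpha|^2}$, respectively. So the derivative of $\log(\Lambda_n/\lambda_n)$ equals
$$\frac2{1-|\alpha|^2}\int|q|^2\big(|\alpha|^2-\operatorname{Re}(\bar\alpha B)\big)\,v\,dm .$$
This is nonnegative for $v=w'-w$ whenever $w'$ is admissible. The factor in parentheses has only finitely many zeros on $\mathbb T$. Hence, almost everywhere,
$$w=\omega\,W(B),\qquad W(\zeta)=\begin{cases}T,&\operatorname{Re}(\bar\alpha\zeta)>|\alpha|^2,\\ 1,&\text{otherwise.}\end{cases}$$

*Step 3: identification of $q$.* Put $c=1/\int W\,dm$. Substituting this form of $w$ into (8) and using (9), we get
$$\int g\,W(B)\,P_z\Big(\frac1{|\kappa|^2}-\frac c{|q|^2}\Big)dm=0,\qquad g\in\mathcal T_n .$$
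Take $g=|q|^2-c|\kappa|^2$. The integrand becomes $W(B)P_z\,g^2/|\kappa q|^2\ge0$. Hence $|q|^2=c|\kappa|^2$ on $\mathbb T$. Applying (9) with $g=|q|^2$ to the function $\zeta W(\zeta)$, we find
$$\alpha=\int B|q|^2w\,dm=c\int B\,W(B)\,P_z\,dm=c\int\zeta\,W(\zeta)\,dm .$$
Now (7) gives $|\alpha|\le r(T)$. ∎

Let $1\le w\le T$ and $\varepsilon=|z|^{n+1}$. Choose $\kappa$ to be the multiple of $\sum_{j=0}^n(\bar z\xi)^j$ for which $\omega=(1-\varepsilon)^2/|1-(\bar z\xi)^{n+1}|^2$. Then $\big(\frac{1-\varepsilon}{1+\varepsilon}\big)^2\le\omega\le1$, so Proposition 8 gives
$$|\alpha_n(z)|\le r\Big(T\Big(\frac{1+|z|^{n+1}}{1-|z|^{n+1}}\Big)^2\Big),\qquad z\in\mathbb D. \tag{10}$$

**Proof of Theorem 3(b).** On $|z|=1-L/n$ we have $|z|^{n+1}\le e^{-L}$. By (10) and the continuity of $\beta$, Proposition 6 applies with any $p_0<1/\beta(T)$ once $L$ is large. Every $\delta>0$ is allowed. ∎

**Proof of the upper bound in Theorem 3(a).** Since $\|\varphi_n\|_\infty\le\sqrt{n+1}$, we may assume $n$ is large. By rotation it suffices to bound $|\varphi_n(1)|$. We have
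$$|\arg G_n(z)|\le\pi\beta+C_T|z|^n,\qquad z\in\mathbb D .$$
For $|z|^n\le\frac12$ this follows from Lemma 4, (10) and the smoothness of $\beta(\cdot)$. Otherwise it follows from $\operatorname{Re}G_n>0$.

Let $\sigma(\zeta)=\zeta\exp\big(-\sqrt{(1-\zeta)/n}\,\big)$. This maps $\overline{\mathbb D}\setminus\{1\}$ into $\mathbb D$, and $|\sigma(\zeta)|^n\le e^{-\sqrt{n|1-\zeta|/2}}$. The function $H=\log(G_n\circ\sigma)$ has bounded imaginary part, and $H(0)=0$. With $\rho=1-1/n$, the conjugate Poisson formula gives
$$\operatorname{Re}H(\rho)\le\int_{-\pi}^\pi\frac{2\rho|\sin\theta|}{|e^{i\theta}-\rho|^2}\Big(\pi\beta+C_Te^{-\sqrt{n|1-e^{i\theta}|/2}}\Big)\frac{d\theta}{2\pi}\le2\beta\log\frac{1+\rho}{1-\rho}+C_T' .$$
The first term is computed exactly. For the second we used that the kernel is at most $2n$.

Thus $|G_n(\rho e^{-1/n})|\le C_Tn^{2\beta}$. By Harnack's inequality, $\operatorname{Re}G_n(\rho)\le C_Tn^{2\beta}$. Lemma 5(b) with $L=1$ gives $|\varphi_n(1)|^2\le C_Tn^{2\beta}$. ∎

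## 6. Examples

In this section $U$ is a harmonic function in $\mathbb D$ with $0<\inf U\le\sup U<\infty$ and
$$U(\zeta)=1+2r\operatorname{Re}\zeta+O(|\zeta|^2),\qquad r=\sin\pi\beta,\quad0<\beta<\tfrac12 .$$
For large $n$ put $N=\lfloor n/2\rfloor$, $a_0=0$, and
$$a_l=\frac{(1-l/N)_+}{\pi l}\quad(l\ge1),\qquad f_n(\xi)=\xi^n\sum_{l\ge1}a_l(\xi^l-\xi^{-l}).$$
The sum is $i$ times a Fejér mean of the function $1-\theta/\pi$ on $(0,2\pi)$. Hence $\max_{\mathbb T}|f_n|<1$. Also, $f_n$ is a polynomial containing only powers larger than $n/2$.

**Lemma 9.** For the weight $U\circ f_n$ and all large $n$, we have $|\varphi_n(1)|\ge c_U\,n^\beta$.

*Proof.* For $j\ge2$, the polynomial $f_n^j$ contains only powers larger than $n$. So $U\circ f_n$ and $1+r(f_n+\bar f_n)$ have the same Fourier coefficients of order at most $n$. The Gram matrix of $1,\xi,\dots,\xi^n$ is therefore $I-rA$, where $A_{jk}=a_{n-|j-k|}$.

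The matrix $I-rA$ is positive definite, and $A$ is symmetric with nonnegative entries. By the Perron–Frobenius theorem, $\|rA\|<1$. Write $K_n(\xi,0)=\sum x_j\xi^j$. Then
$$x=(I-rA)^{-1}e_0=\sum_{k\ge0}(rA)^ke_0 .$$
So all $x_j\ge0$ and $1\le x_0\le1/\inf U$. Since $|\varphi_n(1)|=x_0^{-1/2}\sum x_j$, it suffices to show that $\sum x_j\gtrsim N^\beta$.

Put $y_j=x_j+x_{n-j}$ for $0\le j<N$. From now on, vectors and matrices are indexed by $1,\dots,N-1$. Let $\Gamma=(a_{j+k})$ and $a=(a_j)$. Adding rows $j$ and $n-j$ of $(I-rA)x=e_0$ gives
$$(I-r\Gamma)y=r\,y_0\,a,\qquad y_0\ge1. \tag{11}$$

We use the identities
$$\int_0^\infty\frac{u^{-\beta}\,du}{j+u}=\frac{\pi j^{-\beta}}{\sin\pi\beta},\qquad \pi a_l=\frac1l-\min\Big(\frac1N,\frac1l\Big).$$
They give $\sum_ka_{j+k}k^{-1/2}\le j^{-1/2}$, and
$$r\sum_ka_{j+k}k^{-\beta}\ge\frac r\pi\int_1^\infty\frac{u^{-\beta}\,du}{j+u}-\sum_{k\ge1}k^{-\beta}\min\Big(\frac1N,\frac1k\Big)\ge j^{-\beta}-\frac1j-C_\beta N^{-\beta}.$$
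So the vector $v_j=j^{-\beta}-(1-r)^{-1}j^{-1/2}$ satisfies
$$((I-r\Gamma)v)_j\le j^{-1}+C_\beta N^{-\beta}-j^{-1/2}\le C_\beta N^{-\beta}.$$

Its positive part $v^+$ satisfies the same bound. Where $v_j>0$ this follows from $\Gamma v^+\ge\Gamma v$. Elsewhere $((I-r\Gamma)v^+)_j\le0$. Pairing with $y\ge0$ and using (11), we get
$$C_\beta N^{-\beta}\sum_jy_j\ge y\cdot(I-r\Gamma)v^+=r\,y_0\sum_ja_jv_j^+ .$$
Since $\beta<\frac12$, there is a fixed index $j$ with $v_j>0$. So the right side is bounded below for large $N$. Finally, $\sum x_j\ge\sum y_j$. ∎

**Lemma 10.** There is $f\in H^\infty$, with $|f|<1$ almost everywhere on $\mathbb T$, such that the weight $w=U\circ f$ satisfies
$$\limsup_n\frac{\log\|\varphi_n\|_\infty}{\log n}\ge\beta .$$
Consequently $(S_p)$ fails for $w$ whenever $p>1/\beta$.

*Proof.* Let $X(\zeta)=i\frac{1+\zeta}{1-\zeta}$. For $k\ge1$, define $\xi_k\in\mathbb T$ by $X(\xi_k)=k$, and put
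$$\chi_k=\Big(\frac{e^{2\pi i(X-k)}-1}{2\pi i(X-k)}\Big)^2\in H^\infty .$$
On $\mathbb T\setminus\{1\}$ we have $|\chi_k|=\frac{\sin^2\pi(X-k)}{\pi^2(X-k)^2}$, so $\sum_k|\chi_k|\le1$. Also $|1-\chi_k(\xi)|\le C_k|\xi-\xi_k|$.

Let $\rho_k=1-2^{-k}$. For integers $n_k$ to be chosen, put
$$g_k(\xi)=\rho_kf_{n_k}(\bar\xi_k\xi),\qquad f=\sum_k\chi_kg_k,\qquad w=U\circ f,\qquad w^{(k)}=U\circ g_k .$$
The series converges boundedly almost everywhere on $\mathbb T$. So $f\in H^\infty$, and $|f|<1$ almost everywhere.

Below, the constants $C_k,c_k$ depend on $k$ and $U$ but not on any $n_j$. We have
$$|f-g_k|\le|1-\chi_k|+\sum_{j\ne k}|\chi_j|\le2|1-\chi_k| .$$
Since $|g_k|\le\rho_k<1$, and $U$ is bounded and locally Lipschitz, it follows that
$$|w(\xi)-w^{(k)}(\xi)|\le C_k|\xi-\xi_k| .$$

We now use Korous's comparison argument [Sz, §7.1]. Let $n=n_k$. Let $\varphi_n$ and $K_{n-1}$ belong to $w$, and let $\psi$ be the $n$th orthonormal polynomial of $w^{(k)}$. Expanding $\psi$ in the basis $\{\varphi_j\}$ and using its orthogonality gives
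$$\psi(\xi_k)=\varphi_n(\xi_k)\int\psi\,\overline{\varphi_n}\,w\,dm+\int\psi(\xi)K_{n-1}(\xi_k,\xi)\,(w-w^{(k)})\,dm .$$
Both $\psi$ and $\varphi_n$ have $L^2(m)$ norm at most $(\inf U)^{-1/2}$. So the Christoffel–Darboux bound gives $|\psi(\xi_k)|\le C_k|\varphi_n(\xi_k)|$.

Define $\beta_k\in(0,\frac12)$ by $\sin\pi\beta_k=\rho_kr$. Lemma 9, applied to $U(\rho_k\,\cdot)$, now gives $|\varphi_{n_k}(\xi_k)|\ge c_kn_k^{\beta_k}$ for large $n_k$. Choose the $n_k$ increasing and so large that $c_k\ge n_k^{-1/k}$. Since $\beta_k\to\beta$, the first assertion follows.

The second follows from Nikolskii's inequality $\|\varphi_n\|_\infty\le C_pn^{1/p}\|\varphi_n\|_{L^p(m)}$, since $w$ is bounded below. ∎

**End of the proof of Theorem 3.** Take $U=P[W_T]/\int W_T\,dm$. By the equality case of (7), $r=r(T)$. After multiplication by $\int W_T\,dm$, the weights in Lemmas 9 and 10 lie between $1$ and $T$. Lemma 9 gives the lower bound in (a) for large $n$, and $w=1$ covers the remaining $n$. Lemma 10 and the upper bound in (a) give (c). ∎

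**Proof of Theorem 2(c).** For $0<r<1$ take $U(\zeta)=\operatorname{Re}\frac{1+r\zeta}{1-r\zeta}$. Let $f$ be given by Lemma 10, and put $F=rf$. For the weight
$$v_r=U\circ f=\frac{1-|F|^2}{|1-F|^2},$$
$(S_p)$ fails when $p>\pi/\arcsin r$. In the disc,
$$P[v_r]=\frac{1-|F|^2}{|1-F|^2},\qquad P[\log v_r]\ge\log\frac{1-r^2}{|1-F|^2}.$$
Hence $[v_r]_P\le(1-r^2)^{-1}$. Choose $r$ so that $(1-r^2)^{-1}=t$. Then $\pi/\arcsin r=p_*(t)$. ∎

## 7. Proof of Theorem 1

We use the elementary estimate
$$p_*(t)-2=\frac{2\arctan\big((t-1)^{-1/2}\big)}{\arctan\big((t-1)^{1/2}\big)}\asymp\frac1{\sqrt{t-1}},\qquad t>1. \tag{12}$$

**Lower bound.** Let $[w]_{A_2}\le t$. For every arc $I$,
$$t\ge\frac1{m(I)^2}\iint_{I\times I}\cosh\big(\log w(\xi)-\log w(\eta)\big)\,dm\,dm\ge1+\big\langle|\log w-\langle\log w\rangle_I|^2\big\rangle_I .$$
So $\|\log w\|_{\rm BMO}\le\sqrt{t-1}$. We also have $w^{-1}\in L^1$. By the John–Nirenberg inequality, $w^{-\delta}\in L^1$ for $\delta=\max(1,c_0/\sqrt{t-1})$, where $c_0$ is absolute.

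Put $y=p_*(t)-2$. The condition in Theorem 2(b) is equivalent to
$$\frac1{p-2}>\frac1y+\frac1{\delta y}+\frac1{2\delta}.$$
By (12), the right side is at most $C\sqrt{t-1}$. Hence $p_{\rm cr}(t)-2\ge c/\sqrt{t-1}$.

**Upper bound.** We show that the weights $v_r$ satisfy, with an absolute constant $C_1$,
$$[v_r]_{A_2}\le1+C_1\frac{r^2}{1-r^2},\qquad 0<r<1. \tag{13}$$
Since $\frac{1-r}{1+r}\le v_r\le\frac{1+r}{1-r}$,
$$\langle v_r\rangle_I\langle v_r^{-1}\rangle_I\le\Big\langle\frac{v_r+v_r^{-1}}2\Big\rangle_I^2\le\Big(\frac{1+r^2}{1-r^2}\Big)^2 .$$
This gives (13) for $r\le\frac12$.

For $r>\frac12$, note that in the disc
$$P[|1-F|^2]=|1-F|^2+P[|F|^2]-|F|^2\le|1-F|^2+1-|F|^2 .$$
Therefore
$$P[v_r]\,P[v_r^{-1}]\le\frac1{1-r^2}\Big(1+\frac{(1-|F|^2)^2}{|1-F|^2}\Big)\le\frac5{1-r^2}.$$
For each arc $I$ there is $z\in\mathbb D$ with $\mathbf 1_I/m(I)\le CP_z$. This gives (13) for $r>\frac12$.

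Given $t>1$, choose $r$ with $C_1r^2/(1-r^2)=t-1$. Then $[v_r]_{A_2}\le t$, and by (12)
$$p_{\rm cr}(t)\le\frac\pi{\arcsin r}=p_*\Big(1+\frac{t-1}{C_1}\Big)\le2+\frac C{\sqrt{t-1}} .\qquad∎$$
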